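\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vskip 1.9cm
\centerline{\large\bf Limits on mirror dark matter}
\vskip 0.2cm
\centerline{\large\bf from calorimeter noise and electron recoils}
\vskip 2.5cm
\noindent
Electron recoil searches for mirror dark matter depend on an unknown quantity, the amount of Earth-bound mirror helium shielding the detector. Such a shield was invoked to explain the DAMA annual modulation, and the LUX and LZ limits assume a particular value for its density. We point out that this density can be bounded experimentally, since the gas passes through cryostats and generates phonon shot noise in calorimeters. The noise measured by EDELWEISS-Surf gives $\epsilon^2 n_{\rm He'}<2.2\times10^{-13}\ {\rm cm^{-3}}$, where $\epsilon$ is the kinetic mixing parameter. For the shield assumed by LZ this means $\epsilon<6.2\times10^{-13}$ at any halo temperature $T$, compared with the LZ limit of $4\times10^{-12}$ at $T=0.5$ keV. We also derive a lower bound on the mirror electron velocity function behind the shield. With XENON1T data this gives $\epsilon<7\times10^{-12}$ at the expected $T\approx0.3$ keV, for a collisional shield of any thickness. The theoretically allowed range, $10^{-11}\le\epsilon\le4\times10^{-10}$, is then excluded for $0.15\le T/{\rm keV}\le0.9$. Like the LUX and LZ limits, the combined limit neglects deflection of the halo by dark electromagnetic fields. The calorimeter limit does not need this assumption.
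\end{titlepage}

\section{Introduction}

If the dark halo is a plasma, its light component can be fast enough to produce keV electron recoils. Foot \cite{foot1} showed that such recoils could roughly reproduce the DAMA annual modulation \cite{dama} while respecting the XENON100 and DarkSide-50 data then available. That analysis used a phenomenological velocity function, because dark matter captured by the Earth distorts the halo distribution in a way that is hard to calculate \cite{cf}. For mirror dark matter \cite{flv,review}, the fit needs the mirror electron spectrum to be cut off below about 2 keV. A subsequent paper \cite{foot2} obtained this cutoff from collisions with an Earth-bound mirror helium atmosphere. Its surface density, $n_{\rm He'}=5.8\times10^{11}\ {\rm cm^{-3}}$, was chosen to match the DAMA rate for kinetic mixing $\epsilon=2\times10^{-10}$.

The DAMA interpretation has since been confronted with XENON1T data \cite{ajk,foot3}, and the modulation has not been reproduced by ANAIS-112 and COSINE-100 \cite{nai}. Whether mirror dark matter itself survives is a separate question. Halo dynamics and structure formation confine the model to \cite{review,lux}
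\begin{equation}
10^{-11}\le\epsilon\le4\times10^{-10}\ .
\label{window}
\end{equation}
This range has been searched by LUX \cite{lux} and LZ \cite{lz}. The LZ collaboration find $\epsilon<4\times10^{-12}$ for a halo temperature $T=0.5$ keV, and exclude the model for $T>0.29$ keV, which is just about the expected temperature. Both analyses adopt the shield density of Ref.\cite{foot2}.\footnote{Both print the density with exponent $-11$, evidently a misprint of the value in Ref.\cite{foot2}.} That density has not been measured, and their limits weaken without bound as it is raised.

One way forward is to calculate the captured population. For twin Higgs and atomic dark matter, such calculations find only modest screening \cite{ccgt} and no collisional self-shielding \cite{adm}. For mirror dark matter, Ref.\cite{foot2} argues that a thick shield can maintain itself by capturing further halo particles. Here we use data instead, so that nothing need be assumed about the capture history.

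A gas which lies above an underground detector also fills every surface laboratory, and its pressure there is the weight of the column overhead. Its atoms excite phonons in cold crystals at a rate proportional to $\epsilon^2n_{\rm He'}$. A thick shield therefore shows up in calorimeters, while a thin shield lets the halo through to xenon detectors. We derive a lower bound on each signal and combine the two.

Thermal probes of Earth-bound dark matter are not new. Heat exchange with mirror matter fragments in the ground was discussed in Ref.\cite{fm}, and the boil-off of cryogens was used to constrain strongly interacting dark matter in Ref.\cite{nfm}. Closest to our method are Ref.\cite{billard}, which proposed using calorimeters such as those of EDELWEISS, and Ref.\cite{dkl}, which obtained limits from the excess power in low-noise cryogenic sensors. To our knowledge these ideas have not been applied to the mirror helium shield, nor used to remove its density from the electron recoil limits.

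\section{The mirror dark matter model}

The mirror sector duplicates the standard model, with equal masses and couplings \cite{flv}. The two photons mix through \cite{holdom}
\begin{equation}
{\cal L}_{\rm mix}=\frac{\epsilon}{2}F^{\mu\nu}F'_{\mu\nu}\ ,
\end{equation}
so that a unit mirror charge and a unit ordinary charge have a Coulomb interaction of strength $\epsilon\alpha$. The halo temperature is estimated as $T\approx\bar mv_{\rm rot}^2/2$, with $v_{\rm rot}\approx220$ km/s \cite{foot1}. For a fully ionized halo with helium mass fraction $Y$, the mean particle mass is $\bar m=m_p/(2-5Y/4)$. The expected $Y\approx0.9$ gives $T\approx0.3$ keV, and any $Y\ge0.25$ gives $T\gtrsim0.15$ keV. We consider the range $0.1\le T/{\rm keV}\le0.9$ studied by LUX.

We keep the physical setting of Refs.\cite{foot2,lux,lz}, but leave the shield parameters free.

(i) The shield is a static, spherically symmetric gas of neutral mirror helium atoms, of mass $m=3.73$ GeV. At ground level it is Maxwellian, with arbitrary density $n_{\rm He'}$ and temperature $T_g$. We allow any temperature profile at and above the ground between 240 K and 1400 K. The lower value is the one adopted in Ref.\cite{foot2}. The upper value is where, according to the same work, evaporation overtakes capture.

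(ii) The mirror electrons incident on the top of this gas have density $n_{e'}=0.2\ {\rm cm^{-3}}$ and distribution $f_M=e^{-v^2/v_0^2}/(\pi^{3/2}v_0^3)$, where $v_0=\sqrt{2T/m_e}$. Deflection by dark electromagnetic fields is neglected, as is the Earth's speed in comparison with $v_0$.

The calorimeter limit uses only (i). We return to (ii) in the final section.

Let $\Sigma$ be the vertical column density above ground level. Integrating the hydrostatic equation gives $n_{\rm He'}T_g=m\bar g\Sigma$, where $\bar g$ is the gravitational acceleration averaged over the column. Even at 1400 K the scale height is only about 300 km, so $\bar g$ is at least 0.9 of its surface value. Hence
\begin{equation}
\Sigma\le5.65\times10^6\ {\rm cm}\ \left(\frac{T_g}{240\ {\rm K}}\right)n_{\rm He'}\ .
\label{hydro}
\end{equation}

\section{The electron scattering rate}

As in Refs.\cite{foot1,lux}, we treat the $g_T$ electrons per target atom with binding energy below the recoil energy $E_R$ as free. For $N_T$ atoms per kg,
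\begin{equation}
\frac{dR_e}{dE_R}=g_TN_Tn_{e'}\frac{\lambda}{E_R^2}\,I(E_R)\ ,\qquad
I(E_R)=\int_{K>E_R}\frac{f({\bf v})}{v}\,d^3v\ .
\label{rate}
\end{equation}
Here $\lambda=2\pi\epsilon^2\alpha^2/m_e$, $K=m_ev^2/2=p^2/2m_e$, and $n_{e'}f$ is the mirror electron distribution at the detector. Earlier work modelled $f$ with straight trajectories and a sharp velocity cutoff. We instead bound it from below using the Boltzmann equation, allowing for any number of deflections and energy losses. Only $K\ge K_1=0.3$ keV will be needed. At these energies the Born approximation is adequate for collisions with mirror helium, and the ordinary rock overburden is transparent.

The cross section for momentum transfer $q$ and energy loss $\omega\ge0$ is \cite{inokuti}
\begin{equation}
d\sigma=\frac{8\pi\alpha^2}{v^2}\frac{dq}{q^3}
\sum_n\Big|\langle n|\,2-\sum_{j=1}^2e^{i{\bf q}\cdot{\bf r}_j}|0\rangle\Big|^2
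\delta(\omega-E_n+E_0)\,d\omega\ .
\label{born}
\end{equation}
This includes elastic scattering, and its integral $\sigma(K)$ is bounded for $K\ge K_1$. Define $p_\pm=\sqrt{2m_e(K\pm\omega)}$. Scattering out of a state of momentum $p$ covers the range $p-p_-\le q\le p+p_-$. Scattering into the same state, from energy $K+\omega$, has the same measure $d\sigma$, since in both cases the angular integral over the energy-conserving delta function gives $1/qv$. It covers $p_+-p\le q\le p_++p$. This range contains the first, because $p_+-p\le p-p_-$. The deflection angle $\theta$ of the in-scattered particle satisfies $q^2=(p_+-p)^2+2pp_+(1-\cos\theta)$, so that
\begin{equation}
1-\cos\theta\le q^2/2p^2\ .
\label{angle}
\end{equation}

The shield is thin compared with the Earth's radius, and we treat it as plane parallel. Let $x$ be the column depth, $\mu$ the cosine of the angle between ${\bf v}$ and the downward vertical, and $u=f/f_M$. We drop two non-negative gain terms from the Boltzmann equation: secondary electrons, and in-scattering with $(q,\omega)$ outside the out-scattering range. This leaves
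\begin{equation}
\mu\frac{\partial u}{\partial x}\ge{\cal C}[u]\equiv
\int d\sigma\left[e^{-\omega/T}\langle u(x,K+\omega,\mu')\rangle-u(x,K,\mu)\right]\ .
\label{boltz}
\end{equation}
The brackets denote the average over the scattering azimuth, for which $\langle\mu'\rangle=\mu\cos\theta$. We have $u\ge0$ everywhere, and $u=1$ at $x=0$ for $\mu>0$.

Choose a constant $\kappa$ such that
\begin{equation}
\kappa\ge\int d\sigma\left(\frac{\omega}{T}+\frac{q^2}{2p^2}\right)\quad{\rm for\ all}\ K\ge K_1\ ,
\label{kdef}
\end{equation}
and consider $u_*=\max(\mu-\kappa x,0)$. Where $\mu>\kappa x$, Eqs.(\ref{angle},\ref{kdef}) give
\begin{align}
{\cal C}[u_*]&\ge\int d\sigma\left[e^{-\omega/T}(\mu\cos\theta-\kappa x)-(\mu-\kappa x)\right]\nonumber\\
&=-\int d\sigma\left[(1-e^{-\omega/T})(\mu-\kappa x)+e^{-\omega/T}\mu(1-\cos\theta)\right]\nonumber\\
&\ge-\kappa\mu=\mu\frac{\partial u_*}{\partial x}\ .
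\label{sub}
\end{align}

It follows that $u\ge u_*$. To see this, put $w=u_*-u$, and suppose that its supremum $W$ over $x$, $\mu$ and $K\ge K_1$ is positive. Clearly $W\le1$, and $w$ can be positive only where $\mu>\kappa x$. In that region, Eqs.(\ref{boltz},\ref{sub}) give $\mu\,\partial w/\partial x\le\sigma(W-w)$, with $w\le0$ at $x=0$. Integrating,
\begin{equation}
w\le W(1-e^{-\sigma x/\mu})\le W(1-e^{-\sigma_{\rm max}/\kappa})\ ,
\end{equation}
which contradicts the definition of $W$.

Averaging $u_*$ over directions at $x=\Sigma$, we obtain a bound on the velocity function:
\begin{equation}
I(E_R)\ge\frac{(1-\kappa\Sigma)^2}{4}\ \frac{2\,e^{-E_R/T}}{\sqrt\pi\,v_0}
\qquad{\rm for}\ E_R\ge K_1,\ \ \kappa\Sigma\le1\ .
\label{Ibound}
\end{equation}
The second factor is the unshielded value.

It remains to evaluate $\kappa$. The first integral in Eq.(\ref{kdef}) is the Bethe stopping cross section,
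\begin{equation}
\int\omega\,d\sigma=\frac{4\pi\alpha^2}{K}\ln\frac{2K}{41.8\ {\rm eV}}\ ,
\end{equation}
where 41.8 eV is the mean excitation energy of helium. (Including exchange would reduce it.) For the second we use closure. For the $1s^2$ ground state, with form factor $0\le\phi_{\rm He}(q)\le2$, the sum over all final states in Eq.(\ref{born}) is
\begin{equation}
6-4\phi_{\rm He}+\tfrac12\phi_{\rm He}^2\le3(2-\phi_{\rm He})\le\min\left(6,\ q^2\langle r^2\rangle\right)\ ,
\end{equation}
where $\langle r^2\rangle=1.19\,a_0^2$ and $a_0$ is the Bohr radius. Integrating up to $q=2p$,
\begin{equation}
\int\frac{q^2}{2p^2}\,d\sigma\le\frac{3\pi\alpha^2}{K^2}\left[1+\ln\frac{2p^2\langle r^2\rangle}{3}\right]\ .
\end{equation}
Both expressions decrease with $K$ above $K_1$. At $K_1$ they equal $2.31\times10^{-15}\ {\rm eV\,cm^2}$ and $8.4\times10^{-18}\ {\rm cm^2}$, so we can take
\begin{equation}
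\kappa=\left(0.84+\frac{0.231\ {\rm keV}}{T}\right)\times10^{-17}\ {\rm cm^2}\ .
\label{kappa}
\end{equation}

\section{The phonon excitation rate}

Now consider the shield atoms passing through a cold germanium crystal containing $N$ atoms of mass $M$. Even at the top of the range in Eq.(\ref{window}) their mean free path in solids is tens of metres or more, so they enter the crystal at temperature $T_g$. Although both atoms are neutral, their charge distributions interpenetrate. The Fourier transform of the interaction is
\begin{equation}
V(q)=\frac{4\pi\epsilon\alpha}{q^2}{\cal Z}(q)\ ,\qquad
{\cal Z}(q)=[32-\phi_{\rm Ge}(q)][2-\phi_{\rm He}(q)]\ ,
\end{equation}
where the $\phi$'s are the usual X-ray form factors. First-order perturbation theory applies, since $64\epsilon\alpha/v\lesssim10^{-4}$.

A collision deposits energy $\omega={\bf q}\cdot{\bf v}-E_q$, where $E_q=q^2/2m$. By the golden rule, the collision rate $\Gamma$ has the spectrum
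\begin{equation}
\frac{d\Gamma}{d\omega}=Nn_{\rm He'}\int\frac{d^3q}{(2\pi)^3}|V(q)|^2S(q,\omega)\,
2\pi\langle\delta(\omega+E_q-{\bf q}\cdot{\bf v})\rangle\ ,
\end{equation}
where $S$ is the dynamic structure factor per atom. The Maxwellian average of the delta function is $q^{-1}\sqrt{m/2\pi T_g}\,e^{-X(\omega)}$, with
\begin{equation}
X(\omega)=\frac{(\omega+E_q)^2}{4T_gE_q}\ .
\end{equation}
Shot noise is governed by the second moment, $D\equiv\int\omega^2d\Gamma$, which is therefore
\begin{equation}
D=16\pi\epsilon^2\alpha^2Nn_{\rm He'}\sqrt{\frac{m}{2\pi T_g}}
\int\frac{dq}{q^3}\,{\cal Z}^2\int d\omega\,\omega^2S(q,\omega)\,e^{-X(\omega)}\ .
\label{D}
\end{equation}

The deposited energies are comparable to phonon energies, so the germanium atoms cannot be treated as free. We keep only $q>4$ \AA$^{-1}$, which lies well outside the first Brillouin zone. There the incoherent approximation for a harmonic crystal applies \cite{squires,multi}. At zero temperature it reads, to all orders in the number of phonons,
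\begin{equation}
\int d\omega\,e^{-i\omega t}S(q,\omega)=
\exp\left[rE_q\int d\Omega\,\frac{\rho(\Omega)}{\Omega}\left(e^{-i\Omega t}-1\right)\right]\ .
\label{S}
\end{equation}
Here $r=m/M=0.055$, and $\rho$ is the normalized phonon density of states, with mean $\bar\Omega$ and endpoint $\Omega_m$.

Only these two properties of $\rho$ are needed. Eq.(\ref{S}) shows that $S$ is a probability distribution on $\omega\ge0$, with mean $rE_q$ and variance $rE_q\bar\Omega$. Differentiating Eq.(\ref{S}) with respect to $t$ shows that $\omega S$ is $rE_q$ times the convolution of $\rho$ with $S$. Let $\Omega$ and $y$ be independent variables distributed according to $\rho$ and $S$. Then
\begin{align}
\int d\omega\,\omega^2S\,e^{-X}&=rE_q\left\langle(\Omega+y)\,e^{-X(\Omega+y)}\right\rangle\nonumber\\
&\ge rE_q\bar\Omega\left\langle e^{-X(\Omega_m+y)}\right\rangle
\ \ge\ rE_q\bar\Omega\,e^{-\langle X(\Omega_m+y)\rangle}\ .
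\end{align}
The first inequality holds because $y\ge0$ and $X$ is increasing. The second is Jensen's inequality. The mean and variance of $y$, together with $\bar\Omega\le\Omega_m$, give $\langle X(\Omega_m+y)\rangle\le a(q)/T_g$, where
\begin{equation}
a(q)=\frac{\Omega_m^2}{4E_q}+\frac{(1+r)^2E_q}{4}+\frac{(2+3r)\Omega_m}{4}\ .
\end{equation}
Substituting into Eq.(\ref{D}), with $rE_q=q^2/2M$, we find
\begin{equation}
D\ge\frac{8\pi\epsilon^2\alpha^2Nn_{\rm He'}\bar\Omega}{M}\sqrt{\frac{m}{2\pi T_g}}\ J(T_g)\ ,\qquad
J(T_g)=\int\frac{dq}{q}\,{\cal Z}^2e^{-a/T_g}\ .
\label{Dbound}
\end{equation}

For germanium $\Omega_m=38$ meV \cite{nelin}. We take $\bar\Omega=22$ meV, a little below the Debye estimate of 24 meV. The ingredients of $J$ are listed in Table 1. The trapezoidal rule in $\ln q$ on these points gives
\begin{equation}
J\simeq195,\ 540,\ 955,\ 1610,\ 2090\quad{\rm for}\quad T_g=240,\ 400,\ 600,\ 1000,\ 1400\ {\rm K}\ .
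\label{J}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{l|cccccccc}
\hline
$q/4\pi$ [\AA$^{-1}$]&0.35&0.5&0.7&1.0&1.4&2.0&2.8&4.0\\
\hline
$\phi_{\rm Ge}$&20.57&16.21&11.76&8.02&6.08&4.46&&\\
$\phi_{\rm He}$&0.887&0.509&0.248&0.095&0.033&0.010&&\\
${\cal Z}^2$&162&554&1257&2087&2599&3004&3004&3004\\
$a$ [meV]&59.1&43.8&40.8&47.9&67.8&113.5&201&388\\
\hline
\end{tabular}
\caption{\small The ingredients of $J$ in Eq.(\ref{Dbound}), with form factors from Ref.\cite{itc}. In the last two columns the increasing function ${\cal Z}^2$ is held fixed, which underestimates $J$.}
\end{table}

\section{Implications for direct detection experiments}

\subsection{EDELWEISS-Surf}

The EDELWEISS collaboration operated a 33.4 g germanium calorimeter ($N=2.77\times10^{23}$) at 17 mK in a surface laboratory in Lyon \cite{edelweiss}. For this crystal, Eq.(\ref{Dbound}) becomes
\begin{equation}
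D\ge2.38\times10^{14}\ {\rm eV^2\,s^{-1}}\ \left(\frac{\epsilon^2n_{\rm He'}}{{\rm cm^{-3}}}\right)
\sqrt{\frac{240\ {\rm K}}{T_g}}\ J(T_g)\ .
\label{Dnum}
\end{equation}

The individual collisions lie far below threshold. However, the sensor is a thermometer and responds linearly to small heat inputs, so each collision adds a voltage pulse $\omega\,s(t)$. By Campbell's theorem \cite{rice}, a Poisson train of such pulses has the one-sided power spectrum $2D|\tilde s(\nu)|^2$. Other noise sources are independent of it and can only add power. The measured spectrum $S_V$ therefore satisfies, at every frequency $\nu$,
\begin{equation}
D\le\frac{S_V(\nu)}{2|\tilde s(\nu)|^2}\ .
\label{campbell}
\end{equation}

Ref.\cite{edelweiss} reports a gain of 1.56 nV/eV, a rise time $\tau_r=6$ ms and a decay time $\tau_d=16$ ms. The noise is $6\ {\rm nV}/\sqrt{\rm Hz}$ at 2 Hz, falling to $4\ {\rm nV}/\sqrt{\rm Hz}$ above 20 Hz. We model the pulse shape as $e^{-t/\tau_d}-e^{-t/\tau_r}$, which has peak value 0.347, and normalize its peak to the gain. Then
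\begin{equation}
|\tilde s(\nu)|^2=\frac{(0.045\ {\rm nV\,s/eV})^2}{[1+(2\pi\nu\tau_r)^2][1+(2\pi\nu\tau_d)^2]}\ .
\end{equation}
This normalization can be checked. For white noise the optimal filter resolution is $\sqrt{S_V(\tau_r+\tau_d)}/|\tilde s(0)|$. The two quoted noise levels give 13 eV and 20 eV, which bracket the measured 18 eV.

At 2 Hz, Eq.(\ref{campbell}) gives $D\le9.3\times10^3\ {\rm eV^2\,s^{-1}}$, which we round up to $10^4\ {\rm eV^2\,s^{-1}}$. This attributes all of the noise to mirror helium, although the collaboration account for it with known electronic and thermal sources. The right-hand side of Eq.(\ref{Dnum}) is smallest at $T_g=240$ K, so
\begin{equation}
\epsilon^2n_{\rm He'}<2.2\times10^{-13}\ {\rm cm^{-3}}\ ,
\label{nlimit}
\end{equation}
or equivalently
\begin{equation}
\epsilon<6.2\times10^{-13}\sqrt{\frac{5.8\times10^{11}\ {\rm cm^{-3}}}{n_{\rm He'}}}\ .
\label{fixed}
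\end{equation}
For the shield adopted by LZ, this is six times stronger in $\epsilon$ than their limit at $T=0.5$ keV, or forty times in rate. It does not involve the halo temperature or density, and so it also excludes the part of Eq.(\ref{window}) that they left open at $T<0.29$ keV. The benchmark of Ref.\cite{foot2} would produce at least $10^5$ times the observed noise power.

To bound the column density we combine Eqs.(\ref{hydro},\ref{Dnum}). The gas temperature then enters through $(240\ {\rm K}/T_g)^{3/2}J$, which takes the values 195, 251, 242, 189 and 148 at the temperatures in Eq.(\ref{J}). Using 145 for the whole range, we obtain
\begin{equation}
\epsilon^2\Sigma<1.7\times10^{-6}\ {\rm cm^{-2}}\ .
\label{column}
\end{equation}
The Gran Sasso halls lie at a higher altitude than Lyon, so this also bounds the column above XENON1T and DAMA.

\subsection{XENON1T}

A thin shield leaves a steeply falling recoil spectrum, which is well probed by the ionization-only search of XENON1T \cite{xenon}. We use the interval $0.3<E_R/{\rm keV}<0.6$, in which $g_T=26$. The collaboration report rates well below 1 event/tonne/day/keV above about 0.3 keV. We allow a signal of 1.5 events/tonne/day/keV averaged over the interval, that is,
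\begin{equation}
R_e<4.5\times10^{-4}\ {\rm cpd/kg}\ .
\label{xe}
\end{equation}
This simple recast can be compared with their event counts. They observe three events between 306 and 1190 photoelectrons, a range which covers our interval, and exclude 4.4 signal events there at 90\% C.L. Eq.(\ref{xe}) thus corresponds to using 10 tonne-days, less than half of the quoted effective exposure of $22\pm3$ tonne-days.

With $N_T=4.59\times10^{24}\ {\rm kg^{-1}}$, the unshielded rate in the interval follows from Eq.(\ref{rate}):
\begin{equation}
R_e^{(0)}=2.84\times10^{20}\ \epsilon^2\,\frac{B(T)}{\sqrt{T}}\ {\rm cpd/kg}\ ,\qquad
B(T)=\int_{0.3}^{0.6}\frac{e^{-E/T}}{E^2}\,dE\ ,
\end{equation}
where $E$ and $T$ are in keV. Let $\epsilon_0$ be the value of $\epsilon$ at which this rate saturates Eq.(\ref{xe}), and define
\begin{equation}
\epsilon_c^2=\kappa\times1.7\times10^{-6}\ {\rm cm^{-2}}\ .
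\end{equation}
Eq.(\ref{column}) states that $\kappa\Sigma<\epsilon_c^2/\epsilon^2$. If $\epsilon>\epsilon_c$, then Eq.(\ref{Ibound}) applies, and the xenon data require
\begin{equation}
\frac{\epsilon^2}{4}\left(1-\frac{\epsilon_c^2}{\epsilon^2}\right)^2<\epsilon_0^2\ .
\end{equation}
Solving for $\epsilon$, we have
\begin{equation}
\epsilon<\epsilon_0+\sqrt{\epsilon_0^2+\epsilon_c^2}\ ,
\label{main}
\end{equation}
which also holds trivially if $\epsilon\le\epsilon_c$. The shield density has dropped out.

The limit is evaluated in Table 2. It lies below the whole of Eq.(\ref{window}) for $0.15\le T/{\rm keV}\le0.9$. At $T=0.1$ keV only $\epsilon<1.2\times10^{-11}$ remains. At the expected temperature, $T=0.3$ keV, the conclusion tolerates sizeable errors in the inputs. Halving the predicted xenon rate, to allow for the free electron approximation or the detection efficiency, changes the limit from $6.8\times10^{-12}$ to $7.6\times10^{-12}$. Doubling $\epsilon_c^2$ as well gives $9.7\times10^{-12}$.

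\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
\hline
$T$ [keV]&0.1&0.15&0.2&0.3&0.5&0.9\\
\hline
$B$&0.035&0.120&0.226&0.432&0.735&1.054\\
$\epsilon_0/10^{-12}$&3.79&2.26&1.77&1.42&1.23&1.19\\
$\epsilon_c/10^{-12}$&7.32&6.36&5.82&5.23&4.70&4.32\\
\hline
Limit on $\epsilon/10^{-12}$&12.0&9.0&7.9&6.8&6.1&5.7\\
\hline
\end{tabular}
\caption{\small The upper limit of Eq.(\ref{main}), valid for any shield density. For the particular density used by LUX and LZ, Eq.(\ref{fixed}) gives $0.62\times10^{-12}$ at every $T$.}
\end{table}

\subsection{The DAMA annual modulation}

The fit to DAMA in Ref.\cite{foot1} has the normalization
\begin{equation}
\epsilon\approx1.5\times10^{-11}\sqrt{\frac{v_c^0}{50000\ {\rm km/s}}}\sqrt{\frac{0.2\ {\rm cm^{-3}}}{n_{e'}^0}}\ ,
\end{equation}
where $n_{e'}^0$ and $1/v_c^0$ are the density and mean inverse speed of the mirror electrons reaching the detector. A cutoff at 2 keV or more implies $v_c^0\ge26500$ km/s, and collisional shielding gives $n_{e'}^0\le0.2\ {\rm cm^{-3}}$. The fit therefore needs $\epsilon\gtrsim1.1\times10^{-11}$.

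In the model of Ref.\cite{foot2}, the cutoff energy for vertical incidence is given by $K_{\rm cut}^2=4\pi\alpha^2\Sigma\ln\Lambda$, with $\Lambda\approx20$. Eq.(\ref{column}) turns this into
\begin{equation}
K_{\rm cut}<0.12\ {\rm keV}\ \left(\frac{10^{-11}}{\epsilon}\right)\ .
\end{equation}
The allowed column falls short of the one needed for a 2 keV cutoff by a factor of more than 300. The collisional origin of the cutoff is thus excluded by the calorimeter alone, without any comparison of the low energy responses of xenon and NaI detectors.

\section{Conclusion and Discussion}

The mirror helium which can hide a detector from the halo is itself detectable. We have bounded the phonon noise it produces from below, and compared the result with the published noise of a germanium calorimeter. For the shield used in the LUX and LZ analyses, this gives $\epsilon<6.2\times10^{-13}$ at all halo temperatures. It also rules out the collisional cutoff proposed to explain DAMA. Combined with a lower bound on the mirror electron velocity function and XENON1T data, it gives a limit which does not depend on the amount of captured helium. This limit excludes the theoretically allowed kinetic mixing range for $0.15\le T/{\rm keV}\le0.9$.

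These results concern exact mirror symmetry and a static, spherical helium shield. Other shield compositions, and plasma models with other masses and couplings, would need the corresponding form factors and stopping powers.

We have also not solved the problem of deflection by a dark ionosphere \cite{cf}. It has no bearing on Eqs.(\ref{nlimit}-\ref{column}), but it could weaken Eq.(\ref{main}). If it reduces the incident mirror electron flux above 0.3 keV by a factor $\xi$, then $\epsilon_0$ is replaced by $\epsilon_0/\sqrt\xi$. For illustration, $\xi=1/40$, roughly the ratio of ion to electron speeds, gives $\epsilon<2\times10^{-11}$ at $T=0.3$ keV. To retain the value $\epsilon\approx2\times10^{-10}$ favoured by small scale structure \cite{foot2}, dark fields alone would have to provide $\xi\lesssim2\times10^{-4}$.

The calorimeter limit rests on 33 g of germanium with no noise subtraction. Subtracting the known noise sources, or examining the noise spectra of other existing cryogenic detectors, could tighten it without new data.

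\end{document}
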